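\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\defn}[1]{{\bf #1}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Positroid varieties: rigidity and reweaving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Grassmannian has one Bruhat decomposition for each complete flag. Knutson, Lam and Speyer showed that the $n$ cyclic shifts of a flag can be used together without losing reducedness; the result is the positroid stratification. We prove the converse for $2\le k\le n-2$. If the Schubert ideals in $\Gr(k,n)$ of an arbitrary set of flags generate only radical ideals, then the flags are built from arcs of one cyclically ordered basis.

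We solve the same problem on every flag variety of type A. The finest decomposition available is the matroid decomposition on a projective space, the positroid decomposition on any other Grassmannian, and the Richardson decomposition in all remaining cases. For coordinate flags, Poisson geometry and total positivity each force a cyclic order as well.

We also find all Frobenius splittings of $\Gr(k,n)$ that come from a product of Pl\"ucker coordinates and are compatible with the Schubert varieties. There are $2^{(k-1)(n-k-1)}$, of which only $2^{n-3}$ come from cyclic orders. Each has its own analogue of the totally positive Grassmannian.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\footnotesize \tableofcontents}

\section{Introduction, and statement of results}

\subsection{How many flags can be used at once?}

A complete flag in $n$-space cuts the Grassmannian $\Gr(k,n)$ into Schubert cells, and a set of flags cuts it into intersections of such cells. Three choices are well known:
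\begin{itemize}
\item two opposite flags give the Richardson decomposition;
\item the $n$ cyclic shifts of a coordinate flag give the positroid decomposition \cite{Lus,Pos,BGY,KLS};
\item all $n!$ coordinate flags give the matroid, or GGMS, decomposition \cite{GGMS}.
\end{itemize}
The pieces of the third can be arbitrarily singular \cite{Mn}. Knutson, Lam and Speyer showed that the second behaves as well as the first. In particular, one Frobenius splitting is compatible with all of its Schubert varieties, so every scheme built from them by unions, intersections and components is reduced.

They suggested that positroids mark a natural limit of this good behavior, while allowing that other splittings might offer something more \cite[\S7]{KLS}. They later proved that the standard splitting is compatible with nothing but the positroid varieties \cite{KLS2}, following Hague's theorem for complete flag varieties \cite{Hag}. Those results fix the splitting. Here we let both the splitting and the flags vary.

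Let $\FF$ be an algebraically closed field, $X$ a variety of partial flags in $\FF^n$ other than a point, and $R$ its multihomogeneous coordinate ring. Given a set $\cF$ of complete flags, start with the ideals in $R$ of all their Schubert varieties, and repeatedly take sums, intersections and minimal primes. Call $\cF$ \defn{compatible on $X$} if every ideal so obtained is radical. Working in $R$, rather than on $X$, is what excludes large sets of flags in general position.

Call $\cF$ \defn{cyclic} if some basis of $\FF^n$ can be placed around a circle so that each subspace in each flag is spanned by an arc.

\begin{thm*}[Theorem \ref{T:main}]
A set $\cF$ of complete flags is compatible on $X$ if and only if
\begin{enumerate}
\item its members are coordinate flags for one basis, when $X$ is $\Gr(1,n)$ or $\Gr(n-1,n)$;
\item it is cyclic, when $X=\Gr(k,n)$ with $2\le k\le n-2$;
\item it is contained in a pair of opposite flags, when $X$ is not a Grassmannian.
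\end{enumerate}
In positive characteristic, this happens exactly when a single Frobenius splitting is compatible with all the Schubert varieties of $\cF$.
\end{thm*}

Thus each $X$ has a finest decomposition defined by compatible flags, unique up to $GL_n$. It is one of the three in the list above. No torus, basis or splitting is chosen in advance.

\subsection{Poisson structures, total positivity, and singular loci}

For the rest of the introduction, let $2\le k\le n-2$. The positroid stratification also arises in Poisson geometry \cite{BGY,GY} and in total positivity \cite{Lus,Pos}. Each of these structures forces a cyclic order on its own. Let $T$ be the diagonal torus. An \defn{orthant} is a nonempty subset of the real Grassmannian obtained by prescribing a sign for every Pl\"ucker coordinate, up to an overall sign.

\begin{thm*}[Theorem \ref{T:poisson}]
For a set of coordinate flags, the following are equivalent.
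\begin{enumerate}
\item The set is cyclic, for some circular arrangement of the coordinates.
\item Its Schubert varieties in the complex $\Gr(k,n)$ are Poisson subvarieties for some $T$-invariant algebraic Poisson structure with finitely many $T$-orbits of symplectic leaves.
\item The Euclidean closure of some orthant meets each of its Schubert varieties in a Zariski dense set.
\end{enumerate}
\end{thm*}

One can also recognize the positroid stratification from its divisors.

\begin{thm*}[Theorem \ref{T:divisors}]
Suppose that a Frobenius splitting of $\Gr(k,n)$ is compatible with $n$ distinct Schubert divisors, for arbitrary flags, and with their singular loci. Then, in some basis, these are the $n$ positroid divisors.
\end{thm*}

\subsection{Other Frobenius splittings}

Without the condition on singular loci, the last theorem fails in many ways. Draw the $n$ cyclic intervals of length $k$ as lattice paths in a $k\times(n-k)$ rectangle. Two of them cross at each interior vertex. Replacing any set of these crossings by elbows gives $n$ new paths, which we call a \defn{weave}.

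\begin{thm*}[Theorems \ref{T:weave} and \ref{T:orthant}, Corollary \ref{C:count}]
In positive characteristic, a product $f$ of $n$ Pl\"ucker coordinates defines a Frobenius splitting compatible with the standard Schubert varieties if and only if its factors form a weave. All $2^{(k-1)(n-k-1)}$ of these splittings are compatible with the Richardson varieties. Exactly $2^{n-3}$ are permutations of the standard splitting.

For each weave, the real locus $f\ne0$ has a connected component that is an orthant, and is diffeomorphic to $\RR_{>0}^{k(n-k)}$.
\end{thm*}

So other splittings do offer something more. Already on $\Gr(3,6)$, a weave gives a stratification between the Richardson and GGMS decompositions whose closed strata are normal and Cohen--Macaulay, but which is not a positroid stratification for any order (Proposition \ref{P:example}). We do not know how singular the strata of a general weave can be.

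\subsection{The main tools}

The classification has three steps. First, radicality makes the linear spans of the Schubert varieties generate a distributive lattice in $\Lambda^k\FF^n$, and we descend from there to a common basis of $\FF^n$. This is an elementary form of the fact that flat convex subsets of a Euclidean building lie in apartments \cite[Chapter 11]{AB}.

Second, a set of total orders is cyclic as soon as it is cyclic on every five elements. For arbitrary set systems there is no such bound: Tucker's list of obstructions is infinite \cite{Tu}. The condition that appears on four elements is the weak compatibility of Bandelt and Dress \cite{BD}.

Third, each obstruction produces three special fibers of the cross-ratio map from a copy of $\Gr(2,4)$ to $\PP^1$, where there is room for only two.

For weaves we use the multiplicity criterion of Lakshmibai, Mehta and Parameswaran \cite{LMP}. The underlying combinatorial objects have appeared before. Weaves are sets of exceptional routes for framings of the grid \cite{DKK}. Their sign patterns are the oriented matroids of Lawrence and Weinberg \cite{LW}, whose mutations were studied by Roudneff and Sturmfels \cite{RS}. Differential forms attached to orthants, including those of $\Gr(3,6)$, are studied in \cite{CEZ,KL}.

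\section{Some combinatorics of total orders}

A \defn{segment} of a total order is an initial or final segment. A set $\cW$ of total orders on a finite set $N$ is \defn{cyclic} if $N$ can be arranged around a circle so that every segment of every member of $\cW$ is an arc. The \defn{pairing} of an order on four elements is the partition into its first two and its last two elements. There are three possible pairings.

\begin{lem}\label{L:five}
Suppose that $\cW$ is not cyclic, but its restriction to each proper subset of $N$ is. Then one of the following holds.
\begin{enumerate}
\item[(a)] $|N|=4$, and all three pairings occur in $\cW$.
\item[(b)] $|N|=5$, and the elements can be named $0,\dots,4$ so that every order has $0$ in the middle, one order has first pair $\{1,2\}$, and another has first pair $\{2,3\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Every set of orders on at most three elements is cyclic. A circular arrangement of four elements allows exactly two pairings, and these can be any two. This settles $|N|=4$. For larger $N$, it follows that
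\begin{equation}\label{E:quartet}
\text{no four elements of $N$ carry all three pairings.}
\end{equation}

Let $|N|=5$. Form the graph $\Gamma$ whose edges are the first pairs and last pairs of the orders. Then $\cW$ is cyclic exactly when $\Gamma$ is contained in a $5$-cycle. By \eqref{E:quartet}, $\Gamma$ has no triangle and no vertex of degree at least three. So it must be a $4$-cycle together with an isolated vertex, which we call $0$. Each order begins with an edge, continues with $0$, and ends with the opposite edge. Both pairs of opposite edges occur, so two of the orders begin with adjacent edges. This is (b).

It remains to exclude $|N|\ge6$. Let $a,b$ be the first two elements of some member of $\cW$. Each $w\in\cW$ gives two orders on $(N\setminus\{a,b\})\cup\{*\}$, by deleting one of $a,b$ and renaming the other $*$. Let $\cW'$ be the set of all these orders. We claim that, for $M\subseteq N\setminus\{a,b\}$,
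\[
\cW\text{ is cyclic on }M\cup\{a,b\}\iff\cW'\text{ is cyclic on }M\cup\{*\}.
\]
In an arrangement for the left side, $a$ and $b$ are neighbors. Merging them gives an arrangement for the right side.

For the converse, consider the sets $S\subseteq M$ for which $S\cup\{a\}$ is a segment of some restricted order. These sets are nested. Otherwise, choosing $x\in S\setminus S'$ and $y\in S'\setminus S$, the elements $a,b,x,y$ would violate \eqref{E:quartet}. In an arrangement for the right side, both $S$ and $S\cup\{*\}$ are arcs. So when we cut the circle at $*$, each $S$ occupies one end of the resulting line. Being nested, all those other than $\emptyset$ and $M$ occupy the same end. Replace $*$ by $a$ and $b$, with $a$ next to that end. Each $S\cup\{a\}$ is now an arc, and so is its complement. Segments containing both or neither of $a,b$ are arcs too. This proves the claim.

The claim shows that $\cW'$ satisfies the hypothesis of the lemma on one element fewer. We may therefore assume that $|N|=6$, and that $\cW'$ is as in (b). Since $*$ comes first in some order, $*\ne0$. In each $w\in\cW$, the element $0$ lands in the middle whichever of $a,b$ is deleted, so $a$ and $b$ lie on the same side of $0$. The two orders made from $w$ thus have the same first pair and the same last pair. Hence the restriction of $\cW$ to $N\setminus\{a\}$ has the same graph as $\cW'$, and is not cyclic. This is a contradiction.
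\end{proof}

\section{Background on Schubert ideals and Frobenius splitting}

\subsection{Schubert varieties}

Let $E=\FF^n$ and $[n]=\{1,\dots,n\}$, and let $E_S$ be the coordinate subspace indexed by $S\subseteq[n]$. We write a point of $\Gr(k,n)$ as the row span of a matrix with columns $v_1,\dots,v_n$ and maximal minors $\Delta_I$. Let $\Omega(S,r)$ be the locus where the columns in $S$ have rank at most $r$. If it is nonempty and $r\le\min(k,|S|)$, it is irreducible of codimension $(|S|-r)(k-r)$.

A total order on $[n]$ determines the coordinate flag spanned by its final segments. The Schubert varieties for this flag are
\[
X_I=\bigcap_S\Omega(S,|I\cap S|),\qquad I\in\tbinom{[n]}k,
\]
where $S$ runs over the initial segments. They are normal, and they include each nonempty $\Omega(S,r)$ with $S$ initial. The ideal of $X_I$ is generated by those $\Delta_{I'}$ for which $|I'\cap S|>|I\cap S|$ for some initial $S$.

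\subsection{Radical systems}

A \defn{radical system} in a ring is a set of radical ideals closed under finite sums, finite intersections and passage to minimal primes. So $\cF$ is compatible when its Schubert ideals lie in a radical system. If those ideals are homogeneous for a grading by $\mathbb Z^r$, so is every ideal in the system they generate.

\begin{lem}\label{L:system}
Let $\mathcal I$ be a radical system of homogeneous ideals in a finitely generated $\mathbb Z^r$-graded $\FF$-algebra $R$.
\begin{enumerate}
\item The ideals $I\cap R_0$, for $I\in\mathcal I$, form a radical system in $R_0$.
\item For each degree $d$, the subspaces $I\cap R_d$ form a distributive lattice.
\end{enumerate}
\end{lem}

\begin{proof}
Taking a graded piece commutes with sums and intersections. If $I$ has minimal primes $P_j$, then $I\cap R_0$ is the intersection of the primes $P_j\cap R_0$. So it is radical, and its minimal primes are among these. For (2), the map $I\mapsto V(I)$ is injective on $\mathcal I$, and turns sums and intersections into intersections and unions. Hence $\mathcal I$ is distributive.
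\end{proof}

A distributive lattice of subspaces of a finite-dimensional space is finite. It has an \defn{adapted basis}, meaning that each of its members is spanned by a subset of that basis \cite[Chapter 1, \S7]{PP}.

\subsection{Splittings}

In characteristic $p$, a \defn{Frobenius splitting} is an additive map $\phi:\cO_X\to\cO_X$ with $\phi(g^ph)=g\phi(h)$ and $\phi(1)=1$. It is \defn{compatible} with a subvariety if it preserves the ideal sheaf. The next lemma collects what we need.

\begin{lem}\label{L:split}
Let $X$ be a smooth variety in characteristic $p$.
\begin{enumerate}
\item Additive maps with $\phi(g^ph)=g\phi(h)$ correspond to sections of $\omega_X^{1-p}$. In local coordinates, the section $g\,(dx)^{1-p}$ acts by $h\mapsto\Tr(gh)$. Here $\Tr$ sends $\prod x_i^{a_i}$ to $\prod x_i^{(a_i+1)/p-1}$ if these exponents are integers, and to zero otherwise.
\item Let $Y$ be irreducible of codimension $c$. If the section vanishes to order at least $(p-1)c$ along $Y$, then $\phi(I_Y)\subseteq I_Y$. If it vanishes to higher order, then $\phi(\cO_X)\subseteq I_Y$.
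\item The section of a splitting compatible with a prime divisor vanishes along it to order exactly $p-1$.
\item If $X$ is a flag variety, the ideals in $R$ of the subvarieties compatible with a given splitting lie in a radical system.
\item A flag variety has a \defn{standard splitting}, compatible with all Schubert and opposite Schubert varieties. On a Grassmannian, its compatible irreducible subvarieties are exactly the positroid varieties. These include each nonempty $\Omega(S,r)$ with $S$ a cyclic interval.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is in \cite[\S1.3]{BK}. Part (5) is in \cite[\S\S4--5]{KLS2} and \cite[\S\S5--6]{KLS}.

Part (2) is the criterion of \cite{LMP}. It can be checked at a general point of $Y$, where a monomial of degree greater than $(p-1)c$ in the $c$ normal coordinates is divisible by the $p$th power of one of them. In (3), higher order is excluded by (2). Lower order would give some $h\in I_Y$ with $gh=\prod x_i^{p-1}$, and then $\phi(h)=1$.

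For (4), the splitting gives maps $R_{pd}\to R_d$. Extended by zero in the other degrees, they form a splitting of $R$ that preserves the given ideals. The ideals preserved by a splitting form a radical system \cite[\S1.2]{BK}.
\end{proof}

The anticanonical bundle of $\Gr(k,n)$ is $\cO(n)$. For $f$ of degree $n$, let $\phi_f$ be the map given by $f^{p-1}$. Then $\phi_f(1)$ is a constant. If it is nonzero we say that $f$ \defn{defines a splitting}, since a multiple of $\phi_f$ is one. By parts (3) and (5), the standard splitting is defined by
\[
f_{\rm cyc}=\prod_{i=1}^n\Delta_{\{i,\dots,i+k-1\}},
\]
with indices taken modulo $n$.

\section{Compatible flags have a common basis}

In this section we reduce the classification to the case of coordinate flags.

A \defn{weighting} $\alpha$ of a finite-dimensional vector space is a decreasing filtration indexed by $\RR$, obtained by giving real weights $\alpha(b)$ to the vectors of a basis. Its step $\{\alpha\ge c\}$ is the span of the basis vectors of weight at least $c$. Any two weightings have a common adapted basis, and the real numbers
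\[
|\alpha|=\sum_b\alpha(b),\qquad(\alpha,\beta)=\sum_b\alpha(b)\beta(b)
\]
do not depend on which one is used. For a subspace $A$, let $1_A$ be the weighting with weights $0$ and $1$ and with $\{1_A\ge1\}=A$.

Suppose that $\alpha_1,\dots,\alpha_m$ have a common adapted basis and that $t_j\ge0$. Adding weights defines a weighting $\sum t_j\alpha_j$. It is independent of the basis, because its step at $c$ is the sum of the spaces $\bigcap_j\{\alpha_j\ge c_j\}$ over all $(c_j)$ with $\sum t_jc_j\ge c$.

A weighting $\alpha$ of $E$ induces a weighting $\Lambda^k\alpha$ of $\Lambda^kE$, by adding the weights in each wedge of basis vectors. This operation commutes with the sums just defined. Counting the $k$-subsets that contain one or two given indices gives
\begin{equation}\label{E:wedge}
(\Lambda^k\alpha,\Lambda^k\beta)=\binom{n-2}{k-1}(\alpha,\beta)+\binom{n-2}{k-2}|\alpha||\beta|.
\end{equation}

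\begin{prop}\label{P:basis}
If $\cF$ is compatible on $X$, then some basis of $E$ is adapted to every flag in $\cF$.
\end{prop}

\begin{proof}
Choose a projection $X\to\Gr(k,n)$ with $0<k<n$. Let $A$ be a subspace in one of the flags. The steps of $\Lambda^k1_A$ are the linear spans of the Schubert varieties $\{V:\dim(V\cap A)\ge r\}$. Their annihilators are graded pieces of Schubert ideals in $R$. By Lemma \ref{L:system}(2), some basis $\mathcal B$ of $\Lambda^kE$ is adapted to all the weightings $\Lambda^k1_A$.

Let $A_1,\dots,A_m,C$ be subspaces from the flags, and suppose that $e_1,\dots,e_n$ is a basis adapted to the $A_j$. We will adapt it to $C$ as well. For $t\in\RR_{\ge0}^m$, put $\alpha_t=\sum t_j1_{A_j}$. Computing in the basis $\mathcal B$ shows that $(\Lambda^k\alpha_t,\Lambda^k1_C)$ is linear in $t$. By \eqref{E:wedge}, so is $(\alpha_t,1_C)$.

This last number is the weight of the line $\Lambda^{\dim C}C$. Computing it in the basis $(e_i)$ gives
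\[
(\alpha_t,1_C)=\min_{I:\ \Delta_I(C)\ne0}\ \sum_jt_j\,\#\{i\in I:e_i\in A_j\}.
\]
Choose $I$ attaining the minimum at $t=(1,\dots,1)$. By linearity, this $I$ minimizes each of the $m$ counts separately.

The space $C$ has a basis $c_i=e_i+\sum_{l\notin I}x_{il}e_l$, for $i\in I$. If $x_{il}\ne0$, then the Pl\"ucker coordinate of $C$ at $(I\setminus\{i\})\cup\{l\}$ is nonzero. By minimality, $e_i\in A_j$ then implies $e_l\in A_j$. So $c_i$ lies in every $A_j$ that contains $e_i$. Replacing $e_i$ by $c_i$ for $i\in I$ gives a basis adapted to $A_1,\dots,A_m,C$.

By induction, every finite subset of $\cF$ has a common basis. It then has at most $n!$ members, so $\cF$ is itself finite.
\end{proof}

\section{The classification}

We first translate Lemma \ref{L:five} into geometry. The same configuration of three divisors will rule out both radical systems and Poisson structures.

\subsection{Minors}\label{ss:minors}

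Let $2\le k\le n-2$. Passing to orthogonal complements replaces $k$ by $n-k$ and reverses all orders, so we assume that $k\le n/2$. Each $J\subseteq[n]$ of size four or five is then disjoint from some set $K$ of size $k-2$. We call
\[
G_J=\{V:E_K\subseteq V\subseteq E_{K\cup J}\}\cong\Gr(2,J)
\]
a \defn{minor}. Give $\Delta_I$ the degree $|K\setminus I|+|I\setminus(K\cup J)|$. This is a nonnegative grading of $R$, for which the ideal of every $T$-stable subvariety is homogeneous. Its degree zero part $R_0=R/R_{>0}$ is the coordinate ring of $G_J$.

By Lemma \ref{L:system}(1), intersecting with a minor therefore takes a radical system of $T$-homogeneous ideals to a radical system. Also $X_{K\cup I}\cap G_J=X_I$, so every Schubert variety for a restricted order is obtained in this way.

\begin{lem}\label{L:three}
Let $\cW$ be a set of orders on $[n]$ that is not cyclic. Starting from its Schubert varieties, and using intersections, components and passage to minors, one can obtain three Pl\"ucker divisors in a minor $\Gr(2,4)$, one from each pairing.
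\end{lem}

\begin{proof}
Choose a minimal set $J$ on which $\cW$ is not cyclic, pass to $G_J$, and apply Lemma \ref{L:five}. In case (a), the three divisors are Schubert divisors.

In case (b), we have the Schubert varieties
\[
\{\Delta_{12}=0\},\quad\{\Delta_{23}=0\},\quad\Omega(012,1),\quad\Omega(023,1).
\]
The intersection of the first two has components $\{v_2=0\}$ and $\Omega(123,1)$. On the minor $\{v_2=0\}$, the varieties $\Omega(012,1)$, $\Omega(023,1)$ and $\Omega(123,1)$ cut out the divisors of $\Delta_{01}$, $\Delta_{03}$ and $\Delta_{13}$. These belong to the three pairings of $\{0,1,3,4\}$.
\end{proof}

\subsection{Compatible sets of flags}

\begin{thm}\label{T:main}
A set $\cF$ of complete flags is compatible on $X$ if and only if
\begin{enumerate}
\item it has a common adapted basis, when $X$ is $\Gr(1,n)$ or $\Gr(n-1,n)$;
\item it is cyclic, when $X=\Gr(k,n)$ with $2\le k\le n-2$;
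\item it is contained in a pair of opposite flags, when $X$ is not a Grassmannian.
\end{enumerate}
In positive characteristic, this is equivalent to the existence of a splitting of $X$ compatible with all the Schubert varieties of $\cF$.
\end{thm}

\begin{proof}
We begin with sufficiency. In positive characteristic, choose coordinates suited to the stated condition. Then the standard splitting is compatible with all the Schubert varieties. In (1) they are coordinate subspaces, and in (2) they are intersections of varieties $\Omega(S,r)$ with $S$ a cyclic interval. By Lemma \ref{L:split}(4), the existence of any such splitting makes $\cF$ compatible.

Sufficiency in characteristic zero follows by reduction modulo $p$, as in \cite[\S1.6]{BK}. A given ideal is produced from Schubert ideals by finitely many operations. These can be spread out over a finitely generated subring of $\FF$, so as to commute with passage to general geometric fibers. A nonradical ideal would then remain nonradical in some fiber of positive characteristic.

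Now suppose that $\cF$ is compatible. By Proposition \ref{P:basis} it is given by a set $\cW$ of orders on $[n]$, which settles (1).

\textbf{Grassmannians.} Suppose that $\cW$ is not cyclic. Lemma \ref{L:three} gives a radical system of $T$-homogeneous ideals on $\Gr(2,4)$ that contains one principal ideal $(\Delta_{ij})$ from each pairing. Pass to the subring of weight zero for the torus of $SL_4$. It is
\[
\FF[x,y,z]/(x-y+z),\qquad x=\Delta_{12}\Delta_{34},\quad y=\Delta_{13}\Delta_{24},\quad z=\Delta_{14}\Delta_{23}.
\]
By Lemma \ref{L:system}(1), the ideals $(x)$, $(y)$ and $(z)$ lie in a radical system there. But $\big((x)\cap(z)\big)+(y)=(x^2,y)$ is not radical.

\textbf{Other flag varieties.} Let $k<l$ be two of the dimensions in $X$, and put $m=l-k+2$, so that $3\le m\le n$. Take any $m$-subset $J$ of $[n]$, and a disjoint set $K$ of size $k-1$. For $i\in J$, let
\[
u_i=\pm\Delta_{K\cup\{i\}}(V_k)\,\Delta_{(K\cup J)\setminus\{i\}}(V_l),
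\]
with signs chosen so that the incidence relation reads $\sum u_i=0$. The $u_i$ span one piece $U$ of $R$, for the grading by multidegree and torus weight. Consider flags with
\begin{equation}\label{E:test}
V_k=E_K+\FF x,\qquad V_l=E_K+\ker y,
\end{equation}
where $x\in E_J$ and $y\in E_J^*$ are nonzero and $y(x)=0$. On them $u_i=x_iy_i$. So $\sum u_i=0$ is the only relation, and $\dim U=m-1$. Write $U_S$ for the span of the $u_i$ with $i\in S$.

Let $\tilde S$ be an initial segment of a member of $\cW$, and suppose that $S=\tilde S\cap J$ is neither empty nor all of $J$. Consider the Schubert variety on which the columns $\tilde S$ of $V_k$ have rank at most $|\tilde S\cap K|$. Its ideal contains $U_S$. The variety contains the flags \eqref{E:test} with $x_i=0$ for $i\in S$, on which the remaining $u_i$ are arbitrary with sum zero. So its ideal meets $U$ in exactly $U_S$. In the same way, requiring the columns $\tilde S$ of $V_l$ to have rank less than $|\tilde S\cap(K\cup J)|$ gives $U_{J\setminus S}$.

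The distributive lattice of Lemma \ref{L:system}(2) therefore contains the line
\[
U_S\cap U_{J\setminus S}=\FF\sum_{i\in S}u_i.
\]
This line determines the partition $\{S,J\setminus S\}$. Distinct lines in a distributive lattice are linearly independent, so there are at most $m-1$ of them. A single order already supplies $m-1$. Hence all members of $\cW$ cut $J$ into the same partitions. Since these partitions determine an order up to reversal, any two members are equal or opposite on $J$.

Two $m$-subsets that differ by one exchange share at least two elements, so the same alternative holds on both. Any two $m$-subsets are linked by exchanges. So the two orders are equal or opposite on $[n]$.
\end{proof}

In case (2), the largest compatible sets consist of all orders whose segments are arcs of a given circle. The resulting decomposition records the rank of every arc, so it is the positroid decomposition.

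\subsection{Poisson structures and orthants}

\begin{thm}\label{T:poisson}
Let $2\le k\le n-2$, and let $\cW$ be a set of orders on $[n]$. The following are equivalent.
\begin{enumerate}
\item $\cW$ is cyclic.
\item The complex $\Gr(k,n)$ has a $T$-invariant algebraic Poisson structure, with finitely many $T$-orbits of symplectic leaves, for which every Schubert variety of $\cW$ is Poisson.
\item The Euclidean closure of some orthant meets every Schubert variety of $\cW$ in a Zariski dense set.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). After renumbering, the Schubert varieties of $\cW$ are irreducible intersections of positroid varieties, hence are positroid varieties. These are the closures of the $T$-orbits of leaves of the standard Poisson structure \cite{BGY,GY}. Each meets the closure of the positive orthant in a set of full dimension \cite{Pos}, \cite[\S5]{KLS}. So (2) and (3) hold. For the converses, we take $k\le n/2$ as in \S\ref{ss:minors}.

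Assume (2), and suppose that $\cW$ is not cyclic. Every minor is a Poisson subvariety. Indeed, in each standard chart that meets it, its ideal is the positive part of a nonnegative grading that the bracket respects. Reduced intersections and components of Poisson subvarieties are Poisson. So Lemma \ref{L:three} gives a Poisson minor $\Gr(2,4)$ with three Poisson divisors.

Let $G^\circ\subset\Gr(2,4)$ be the open set where at most one Pl\"ucker coordinate vanishes. The cross-ratio $u:G^\circ\to\PP^1$ is a smooth surjection. Its fibers are unions of one or two free orbits of the three-dimensional quotient of $T$. Let $\tau_1,\tau_2,\tau_3$ be vector fields generating this action, and let $\pi$ be the Poisson bivector. For a local one-form $\theta$ on $\PP^1$, the vector field $\pi(u^*\theta,\cdot)$ is $T$-invariant and tangent to the fibers. Hence
\[
\pi(u^*\theta,\cdot)=\sum_{j=1}^3u^*\big(\theta(\xi_j)\big)\,\tau_j
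\]
for certain regular vector fields $\xi_j$ on $\PP^1$. A component of the fiber over a point is Poisson exactly when all the $\xi_j$ vanish at that point.

Our three divisors lie over three different points, while a nonzero vector field on $\PP^1$ has at most two zeros. So every $\xi_j$ is zero, and every fiber is Poisson. This gives infinitely many $T$-orbits of leaves, a contradiction.

Now assume (3), for an orthant $P$. By Lemma \ref{L:five}, it is enough to show that $\cW$ is cyclic on each set $J$ of size four or five. Projection to the coordinates $\Delta_{K\cup\{i,j\}}$, for $i,j\in J$, is a rational retraction onto $G_J$. It is the limit of a one-parameter subgroup of $T$, so it sends a Schubert variety $Y$ onto $Y\cap G_J$. It sends $P$ into an orthant $P'$ of $\Gr(2,J)$. The signs of $P'$ determine the circular arrangement of the points $[v_i]\in\RR\PP^1$, up to reflection.

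Let $S$ be a proper initial segment of a restricted order, with $|S|\ge2$. By density, $\overline{P'}$ contains a point at which no column vanishes, the points indexed by $S$ coincide, and the other points differ from them. So $S$ is an arc.
\end{proof}

\section{Recognizing the positroid divisors}

A Schubert divisor corresponds to a $k$-dimensional subspace $A\subset E^*$. It is the locus where the restriction map $A\to V^*$ has a kernel. Its singular locus is where the kernel has dimension at least two.

\begin{thm}\label{T:divisors}
Let $2\le k\le n-2$. Suppose that a Frobenius splitting of $\Gr(k,n)$ is compatible with $n$ distinct Schubert divisors and with their singular loci. Then, in a suitable basis, their union is $\{f_{\rm cyc}=0\}$ and the splitting is the standard one.
\end{thm}

\begin{proof}
By Lemma \ref{L:split}(3), the splitting is defined by the product $f$ of the $n$ equations. Call two of the corresponding subspaces \defn{neighbors} if they meet in dimension $k-1$.

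We first show that each subspace $A$ has at least two neighbors. Let $Z$ be the singular locus of its divisor. Using a basis adapted to two subspaces, one sees that another divisor contains $Z$ only if its subspace is a neighbor of $A$. Suppose that there is at most one neighbor. In a suitable standard chart, $Z=\{a=b=c=d=0\}$, and near a general point of $Z$ we have
\[
f=\text{unit}\cdot(ad-bc)\,a^\epsilon,\qquad\epsilon\in\{0,1\}.
\]
Let $z$ be the product of the remaining coordinates. Then $f^{p-1}h=\big((ad-bc)\,adz\big)^{p-1}$ for some $h\in I_Z$. The trace of the right side is $1$. So the splitting is not compatible with $Z$, contrary to hypothesis.

There is therefore a cycle $A_1,\dots,A_m$ of neighbors, with $3\le m\le n$ and indices taken modulo $m$. Put
\[
K=\bigcap A_i,\qquad L=\sum A_i,\qquad q=k-\dim K,\qquad r=\dim L-k.
\]
Choose $e_i\in A_i\setminus A_{i-1}$ lying in $A_i\cap\dots\cap A_{i+t_i}$, with $t_i$ as large as possible. In the chain
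\[
A_j\supseteq A_j\cap A_{j-1}\supseteq A_j\cap A_{j-1}\cap A_{j-2}\supseteq\dots\supseteq K,
\]
each step has codimension at most one. If intersecting with $A_{i-1}$ gives a proper step, then by maximality $e_i$ lies in the larger space and not in the smaller. So $A_j$ is spanned by $K$ and those $e_i$ with $j\in\{i,\dots,i+t_i\}$. In particular $q+r\le m$.

If $L\ne E^*$, then the locus where $L\to V^*$ is not surjective is nonempty, has codimension $r+1$, and lies in all $m$ divisors. Lemma \ref{L:split}(2) gives $m\le r+1$. So $q\le1$, and $K\ne0$.

If $K\ne0$, the locus where $K\to V^*$ is not injective similarly gives $m\le q+1$. So $r\le1$, and $L\ne E^*$.

Each of these two cases implies the other, and together they give $m\le2$. So neither occurs. It follows that $m=n$, that the $e_i$ form a basis of $E^*$, and that $f$ is a product of Pl\"ucker coordinates in this basis. The index $i$ appears in $t_i+1$ of them.

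The nonzero constant $\phi_f(1)$ is unchanged when $SL_n$ acts on $f$. So the weight of $f$ is trivial on the torus of $SL_n$, and every $t_i+1$ equals $k$. Thus $A_j$ is spanned by $e_{j-k+1},\dots,e_j$.
\end{proof}

\section{Weaves}

Let $2\le k\le n-2$ and $m=n-k$. In this section, Schubert varieties are taken for the usual order on $[n]$.

Identify $I\in\binom{[n]}k$ with the path through the points $(j,|I\cap[j]|)$, for $0\le j\le n$. Its $j$th step is \defn{rising} if $j\in I$. These paths run in the grid
\[
0\le r\le k,\qquad0\le j-r\le m,
\]
which has $(k-1)(m-1)$ interior vertices $(j,r)$. At each of them place a tile: a \defn{cross}, where paths go straight, or an \defn{elbow}, where they turn. The tiles join the interior edges into $n-2$ pipes. Extend each pipe along the border to a full path, and add the two border paths $\{1,\dots,k\}$ and $\{m+1,\dots,n\}$. The resulting set $\cP$ of $n$ paths is a \defn{weave}, and we put $f_\cP=\prod_{I\in\cP}\Delta_I$. Using only crosses gives $f_{\rm cyc}$.

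All weaves use each edge the same number of times. Conversely, any $n$ paths with these edge multiplicities use each interior edge once. So they determine a tile at every interior vertex, and they form the corresponding weave.

\subsection{From weaves to splittings}

\begin{thm}\label{T:weave}
In positive characteristic, a product $f$ of $n$ Pl\"ucker coordinates defines a splitting compatible with all Schubert varieties if and only if $f=f_\cP$ for a weave $\cP$. The splitting is then compatible with all Richardson varieties.
\end{thm}

\begin{proof}
Let $\cP$ be a weave, and let $\Omega=\Omega([j],r)$ be nonempty and proper. The coordinate $\Delta_I$ vanishes along $\Omega$ to order at least $|I\cap[j]|-r$. At time $j$, the highest vertex lies on $|k-j|+1$ paths of $\cP$, and each interior vertex lies on two. So, with $d=\min(j,k)-r$, the order of $f_\cP$ along $\Omega$ is at least
\begin{equation}\label{E:order}
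d(|k-j|+1)+2\big(1+\dots+(d-1)\big)=(j-r)(k-r).
\end{equation}
This is the codimension of $\Omega$. By Lemma \ref{L:split}(2), $\phi_{f_\cP}$ preserves the ideal of $\Omega$.

Now change the tile at an interior vertex $(j,r)$. The two paths $I,J$ through it exchange their tails and become $I',J'$. Write
\[
f_\cP=g\,\Delta_I\Delta_J,\qquad f_{\cP'}=g\,\Delta_{I'}\Delta_{J'}.
\]
A point of $\Omega=\Omega([j],r)$ has a block triangular matrix. On it, the minor of any path through $(j,r)$ is the product of a minor depending on the head and a minor depending on the tail. So $\Delta_I\Delta_J=\Delta_{I'}\Delta_{J'}$ on $\Omega$.

The whole of the order \eqref{E:order} comes from $g$. Hence $f_\cP^{p-1}-f_{\cP'}^{p-1}$ vanishes along $\Omega$ to order greater than $(p-1)\operatorname{codim}\Omega$. By Lemma \ref{L:split}(2), the constant $\phi_{f_\cP}(1)-\phi_{f_{\cP'}}(1)$ vanishes on $\Omega$, so it is zero. Since $f_{\rm cyc}$ defines a splitting, so does every $f_\cP$.

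This splitting is compatible with all intersections of the varieties $\Omega([j],r)$, hence with all Schubert varieties. Reversing $[n]$ takes weaves to weaves. So it is also compatible with the opposite Schubert varieties, and therefore with the Richardson varieties.

Conversely, suppose that $f$ defines a splitting compatible with the Schubert varieties. Starting from $I=\{1,\dots,k\}$, raise the last element one step at a time to $n$, then the next-to-last element to $n-1$, and so on. This gives a chain of Schubert varieties $Y_0\supset Y_1\supset\dots\supset Y_{km}$, each a divisor in the previous one.

Put $h_0=f/f_{\rm cyc}$. Up to a scalar, the sections of our splitting and of the standard one have ratio $h_0^{p-1}$. Suppose that their restrictions to $Y_t$ have ratio $h_t^{p-1}$, for a rational function $h_t$. Since $Y_t$ is normal, Lemma \ref{L:split}(3) shows that $h_t$ is a unit along $Y_{t+1}$. Its restriction $h_{t+1}$ lets us continue. So $h_0$ has order zero at each successive step of the chain.

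To compute these orders, use band matrices $(x_{r,i})$, with row $r$ supported in columns $r\le i\le r+m$ and with $x_{r,r+m}=1$. For $I=\{i_1<\dots<i_k\}$, the matrices with $x_{r,i}=0$ for all $i<i_r$ map birationally onto $X_I$. Indeed, the dimensions agree, and a general row $r$ is recovered from the line $V\cap E_{\{i_r,\dots,r+m\}}$. Our chain sets the variables to zero in the order
\[
x_{k,k},\dots,x_{k,n-1},\ x_{k-1,k-1},\dots,x_{k-1,n-2},\ \dots,\ x_{1,m}.
\]
Thus $f$ and $f_{\rm cyc}$ have the same lexicographically smallest monomial in these variables.

The smallest monomial of $\Delta_I$ is its diagonal term $\prod_rx_{r,i_r}$, and $x_{r,i}$ records the rising edge that ends at $(i,r)$. Since each path rises once to each height, the entries set equal to $1$ lose no information. So the factors of $f$ and of $f_{\rm cyc}$ use each rising edge equally often. By conservation at the vertices, the same holds for the other edges. Hence the factors of $f$ form a weave.
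\end{proof}

\begin{cor}\label{C:count}
Exactly $2^{n-3}$ weaves define permutations of the standard splitting.
\end{cor}

\begin{proof}
These permutations correspond to circular arrangements $C$ of $[n]$, up to rotation and reflection. Indeed, $C$ is recovered from its arcs of length $k$, because two elements are adjacent exactly when they lie together in $k-1$ of them.

The splitting of $C$ is compatible with the Schubert varieties of all orders obtained by cutting $C$. By Theorem \ref{T:main}, it is also compatible with those of the usual order exactly when every $[j]$ is an arc of $C$. Such an arrangement is built from the pair $1,2$ by adding each of $3,\dots,n-1$ on the left or on the right, and closing the circle with $n$.
\end{proof}

\subsection{From weaves to orthants}

Given a weave, choose signs $s_{r,i}$ for $r\le i\le r+m$ such that, at each interior vertex $(j,r)$,
\[
s_{r,j}\,s_{r,j+1}\,s_{r+1,j}\,s_{r+1,j+1}=
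\begin{cases}+1&\text{at a cross,}\\-1&\text{at an elbow.}\end{cases}
\]
This can be done by solving successively for $s_{r+1,j+1}$. Let $P$ be the set on which $\Delta_I$ has sign $\prod_rs_{r,i_r}$ for every $I$. It contains the row span of the band matrix with entries $s_{r,i}t^{ri}$ for large $t$, so it is an orthant. When all the signs are positive, it is the totally positive Grassmannian.

\begin{thm}\label{T:orthant}
The orthant $P$ is a connected component of the real locus $f_\cP\ne0$. Certain ratios of Pl\"ucker coordinates, taken with signs, map it diffeomorphically onto $\RR_{>0}^{km}$.
\end{thm}

\begin{proof}
We allow any $m\ge1$, for the sake of induction. Let $I\notin\cP$. Then $I$ disobeys the tile at some interior vertex $(j,r)$. Put $b=j$ and $c=j+1$. Since the vertex is interior, there are $a<b$ and $d>c$ such that $I$ contains exactly one of $a,b$ and exactly one of $c,d$. Suppressing the common indices $I\setminus\{a,b,c,d\}$, we have
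\[
\Delta_{ac}\Delta_{bd}=\Delta_{ad}\Delta_{bc}+\Delta_{ab}\Delta_{cd}.
\]
The first two products use the same edges, so they have the same sign on $P$. The sign of the third relative to them is $s_{r,j}s_{r,j+1}s_{r+1,j}s_{r+1,j+1}$.

The paths $ac$ and $bd$ turn at $(j,r)$, while $ad$ and $bc$ go straight. So, for either tile, the product containing $\Delta_I$ has absolute value equal to the sum of the absolute values of the other two. At a point of $\overline P$ where $\Delta_I$ vanishes, some other Pl\"ucker coordinate must vanish too.

Let $M$ be a connected component of the real locus $f_\cP\ne0$ that meets $P$. We have shown that the frontier of $P$ in $M$ lies in an algebraic set of codimension at least two. Such a set cannot disconnect $M$, so $P\cap M$ is dense in $M$. In a standard chart, each Pl\"ucker coordinate is a nonzero polynomial of degree at most one in each variable. It therefore takes both signs near each of its zeros. So none can vanish on $M$, and $M\subseteq P$. Thus $P$ is a union of components.

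Let $P'\subset\Gr(k,n-1)$ be the orthant given by the same signs on the subsets of $[n-1]$. It is a point if $m=1$. Otherwise it has the stated coordinates by induction. For each $t\in[k]$, exactly one path $I_t\in\cP$ ends with precisely $t$ rising steps, and these are all the members of $\cP$ that contain $n$.

Over $P'$, the linear form $v_n\mapsto\Delta_{I_t}$ vanishes at $v_{n-1},\dots,v_{n-t+1}$ but not at $v_{n-t}$. So these $k$ forms are independent. Requiring the first $n-1$ columns to lie in $P'$, and the ratios $\Delta_{I_t}/\Delta_{[k]}$ to have their prescribed signs, therefore defines a set
\[
Q\cong P'\times\RR_{>0}^k.
\]
It is connected, contains $P$, and avoids $\{f_\cP=0\}$. Hence $Q=P$.
\end{proof}

\subsection{An example}

On $\Gr(3,6)$, put an elbow at $(3,1)$ and crosses elsewhere. Then
\[
f_\cP=\Delta_{123}\,\Delta_{126}\,\Delta_{234}\,\Delta_{145}\,\Delta_{356}\,\Delta_{456}.
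\]
The triples $126,234,145,356$ are the four lines of a complete quadrilateral. Its matroid is the graphic matroid of $K_4$, which is not a positroid in any order.

\begin{prop}\label{P:example}
In positive characteristic, the closure of the GGMS stratum of this quadrilateral is compatible with the splitting defined by $f_\cP$. Every other compatible irreducible subvariety is a positroid variety for some order on $[6]$. In particular, all of them are normal, Cohen--Macaulay, and unions of GGMS strata.
\end{prop}

\begin{proof}
Each column $v_i$ occurs in three factors of $f_\cP$, so $\{v_i=0\}$ is compatible by Lemma \ref{L:split}(2). Use those three linear forms in $v_i$ as normal coordinates. Lemma \ref{L:split}(1) then shows that the induced splitting is obtained by replacing their product with their determinant. For $i=1$ and $i=2$ this gives, up to sign,
\[
\Delta_{234}\Delta_{245}\Delta_{456}\Delta_{356}\Delta_{236}
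\qquad\text{and}\qquad
\Delta_{134}\Delta_{145}\Delta_{456}\Delta_{356}\Delta_{136}.
\]
These define the standard splittings for the circular arrangements $32456$ and $31456$. The weave is preserved by $(1\,4\,3\,6)(2\,5)$, and by complementation followed by $(4\,6)$. So the splitting induces a permuted standard splitting on every coordinate $\Gr(3,5)$ and $\Gr(2,5)$.

Let $Y$ be irreducible and compatible. There are only finitely many such subvarieties \cite{KM}, so $Y$ is $T$-stable. Consider the matroid of its general point. If it has a loop or a coloop, Lemma \ref{L:split}(5) applies. If two elements $a,b$ are parallel, then $Y$ is obtained from the permuted positroid variety $Y\cap\{v_b=0\}$ by letting $v_b$ be a multiple of $v_a$ and taking the closure. Placing $b$ next to $a$ shows that $Y$ is a permuted positroid variety. The case of two elements in series is dual.

Otherwise the columns give six distinct points of $\PP^2$, no four of them collinear. Up to renumbering, the set of collinear triples is one of
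\[
\emptyset,\quad\{123\},\quad\{123,345\},\quad\{123,456\},\quad\{123,345,561\},
\]
or is a complete quadrilateral. No point lies on more than two of these lines. Removing the points one at a time shows that the equations of the lines are transverse. So $\{f_\cP=0\}$ has normal crossings at the general point of $Y$. By Lemma \ref{L:split}(1), $Y$ is locally an intersection of branches of this divisor. Hence $Y$ is the closure of its GGMS stratum.

In the first five cases, this closure is a permuted positroid variety. The only complete quadrilateral in $\cP$ is the stated one. It does occur, as a component of the intersection of four compatible divisors.

Positroid varieties have the properties claimed \cite{KLS,KLS2}. The stratum of the quadrilateral is a single $T$-orbit, whose closure is a normal toric variety \cite{Wh} and hence Cohen--Macaulay. Each orbit in that closure has a graphic matroid. Graphic matroids are projectively unique \cite{BL}, so each such orbit is a whole GGMS stratum.
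\end{proof}

\end{document}
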